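\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\RR}{\mathcal R}
\newcommand{\GG}{\mathcal G}
\newcommand{\MM}{\mathcal M}
\newcommand{\XX}{\mathcal X}
\newcommand{\KK}{\mathcal K}
\newcommand{\CC}{\mathcal C}
\newcommand{\PP}{\mathcal P}
\newcommand{\ii}{\mathrm i}
\newcommand{\one}{\mathbf 1}
\newcommand{\zbf}{\mathbf z}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lim}{Lim}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\Arg}{Arg}
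\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\begin{document}

\title[Zeros on arbitrary recursive sequences of graphs]{Zeros of the independence polynomial on arbitrary recursive sequences of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hlushchanka and Peters considered sequences of graphs in which each graph is glued from copies of the previous one along labeled vertices. They proved that the zeros of the independence polynomials stay away from the positive real axis if the vertex degrees are bounded and the distances between the labeled vertices diverge. We remove both hypotheses: the conclusion holds for every gluing rule and every starting graph. The zeros also stay away from the origin if and only if the degrees are bounded.

Recursions that may insert new vertices and edges can have phase transitions. For these we determine exactly when the multivariate independence polynomials have a zero-free sector around every bounded interval of the positive axis. The only obstructions are two explicit families of induced trees.
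\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Main results}

The partition function of the hard-core model on a finite graph $G$ is the \emph{independence polynomial} $Z_G(\lambda)=\sum_I\lambda^{\#I}$, where $I$ runs over the independent sets of $G$. In the theory of Lee and Yang \cite{YL}, a sequence of graphs can have a phase transition only at parameters where the complex zeros of these polynomials accumulate.

Hlushchanka and Peters \cite{HP} studied the zeros for sequences $G_{n+1}=\RR(G_n)$ generated by what we call a \emph{gluing operator}. Such an operator acts on graphs with $k$ labeled vertices. Following a fixed rule, it identifies equally labeled vertices in $m$ copies of the graph and then selects $k$ new labeled vertices among the old ones (Definition~\ref{def:gluing}). Their main result \cite[Theorem~1.1]{HP} provides a zero-free neighborhood of $[0,\infty)$ under two hypotheses: the degrees of the graphs $G_n$ are bounded, and the distances between the labeled vertices diverge. The first hypothesis already excludes the diamond hierarchical lattice. We show that on the positive axis neither is needed.

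\begin{theorem}\label{thm:main}
Let $\RR$ be any gluing operator, let $G_0$ be any starting graph, and put $G_n=\RR^n(G_0)$. Then there is an open neighborhood of $(0,\infty)$ in $\C$ on which none of the polynomials $Z_{G_n}$ vanishes. It can be chosen to contain $0$ if and only if the vertex degrees of the graphs $G_n$ are uniformly bounded.
\end{theorem}

Here and below parallel edges are merged, which does not affect $Z_G$. The free energy per site of such a sequence always converges, and the limit is analytic wherever there is a common zero-free neighborhood \cite[Lemmas~3.9 and~1.5]{HP}. This gives the following consequence.

\begin{corollary}
For every gluing operator and every starting graph, the function $\lim_{n}\log Z_{G_n}(\lambda)/\#V(G_n)$ is real-analytic on $(0,\infty)$.
\end{corollary}

This is a feature of the hard-core model, since the Ising model on the diamond lattice does have a phase transition; see \cite{BLR}.

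Our second result concerns \emph{general recursion operators}, which attach the $m$ copies to an arbitrary fixed graph (Definition~\ref{def:general}). They include the operators with connecting graphs of \cite{HP24}. Theorem~\ref{thm:main} fails for them, because they generate the complete binary trees, whose zeros accumulate at $\lambda=4$ \cite{PR}. We show that, once the activity is allowed to depend on the vertex, trees account for all such failures.

Write $Z_G(\zbf)=\sum_I\prod_{v\in I}z_v$. We call a family $\CC$ of graphs \emph{sectorially zero-free} if for every $b>0$ there is $\delta>0$ such that
\[
Z_G(\zbf)\neq0\quad\text{whenever } G\in\CC,\quad z_v=\lambda_ve^{\ii\theta_v},\quad 0\le\lambda_v\le b,\quad|\theta_v|\le\delta .
\]
In that case the univariate zeros of all graphs in $\CC$, and of all their induced subgraphs, avoid a neighborhood of $(0,\infty)$. Let $D_s$ be the rooted tree of depth two in which every non-leaf has $s$ children. An \emph{$(\ell,h)$-tree} is a complete binary tree of depth $h$ in which each edge has been replaced by a path of length between $1$ and $\ell$.

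\begin{theorem}\label{thm:general}
Let $\RR$ be a general recursion operator, let $G_0$ be any starting graph, and put $G_n=\RR^n(G_0)$. The sequence $(G_n)_{n\ge0}$ is sectorially zero-free if and only if both of the following hold:
\begin{enumerate}[label={\normalfont(\roman*)}]
\item\label{it:star} there is $s$ such that no $G_n$ contains an induced $D_s$;
\item\label{it:tree} for every $\ell$ there is $h$ such that no $G_n$ contains an induced $(\ell,h)$-tree.
\end{enumerate}
\end{theorem}

Questions~3 and~6 of \cite{HP} ask whether the zero-free neighborhood persists for operators with connecting graphs and for random recursions. We obtain the following answer; the terminology is recalled in Section~\ref{sec:operators}.

\begin{corollary}\label{cor:questions}
The sequence $(G_n)_{n\ge0}$ is sectorially zero-free in each of the following cases.
\begin{enumerate}[label={\normalfont(\alph*)}]
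\item It is generated by a non-degenerate and expanding operator with arbitrary connecting graphs.
\item We have $G_{n+1}=\RR_n(G_n)$, where the $\RR_n$ belong to a finite set of gluing operators, and the distances between the labeled vertices diverge. The latter holds almost surely if the $\RR_n$ are expanding, independent and identically distributed.
\end{enumerate}
In both cases the univariate zeros avoid a neighborhood of $[0,\infty)$ if and only if the degrees are bounded.
\end{corollary}

The last condition is not automatic. In (a), for instance, a connecting graph may attach a new leaf to the same labeled vertex at every step.

\subsection{Dynamical setting and methods}

The proof of Theorem~\ref{thm:main} follows the plan of \cite{HP}. The operator induces a rational map $F_\lambda$, and one looks for an invariant variety that is retracted onto fixed points, is transversally superattracting, and attracts the orbits with $\lambda>0$. In \cite{HP} this is the variety on which the labeled vertices are independent. Without the two hypotheses it need not have these properties, and we replace it by a variety adapted to $\RR$ and $G_0$. On the new variety the periodically labeled vertices of growing degree are vacant, and the other labels form independent blocks, with correlations allowed inside a block. Superattraction then comes from the Cauchy--Binet formula.

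The proof of Theorem~\ref{thm:general} is different. Starting from zeros close to the positive axis, we explore the disagreements between two hard-core configurations and use small separators to split the exploration again and again. This produces an induced binary tree, with no bound on the lengths of its branches (Theorem~\ref{thm:tw}). The recursion is needed only afterwards, to make those lengths bounded.

\subsection{Related results}

For claw-free graphs all zeros are real \cite{CS}. Jerrum and Patel \cite{JP} obtained a zero-free neighborhood of $[0,\infty)$ for graphs of bounded degree that exclude an induced subdivided claw. Peters, Regts and Reppekus \cite{PRR} derived zero-freeness from very strong spatial mixing, and Shao and Shi \cite{ShS} derived it from coupling independence for the Potts and related models. Both assume bounded degrees. Chen, Shao and Shi \cite{CSS} proved zero-freeness up to a threshold given by a connective constant, whose finiteness again forces bounded degrees. Hickingbotham \cite{Hic} found induced subdivided binary trees, or their line graphs, in minor-free graphs of large pathwidth; for us the lengths of the subdivisions are essential.

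Several tools below are borrowed. Comparing two independent configurations goes back to van den Berg and Steif \cite{BS}. The layered exploration in Section~\ref{sec:tw} is a version of the red--blue process of Jerrum \cite{Jer}, which also underlies \cite{JP}. Controlling ratios of complex to real partition functions by induction on the graph is a familiar device; see \cite{ShS} and the references there.

\subsection{Open questions}

Question~4 of \cite{HP} asks which operators with connecting graphs lead to a phase transition. Theorem~\ref{thm:general} settles its analogue for zeros with vertex-dependent activities. For constant activity, conditions \ref{it:star} and \ref{it:tree} are sufficient but not necessary. For example, the hierarchical lattice generated by a $4$-cycle with two adjacent labeled vertices contains every $D_s$, and yet Theorem~\ref{thm:main} applies to it. We leave the following open.

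\begin{question}
Is there an algorithm that decides, given a general recursion operator and a starting graph, whether the univariate zeros accumulate on $(0,\infty)$?
\end{question}

\subsection{Organization of the paper}

Sections~\ref{sec:prelim} and~\ref{sec:operators} contain preliminaries and definitions. We construct the invariant variety in Section~\ref{sec:renorm}, show in Section~\ref{sec:decay} that it attracts the orbits with $\lambda>0$, and prove Theorem~\ref{thm:main} in Section~\ref{sec:zeros}. Sections~\ref{sec:tw} and~\ref{sec:general} do not depend on these three sections and contain the proofs of Theorem~\ref{thm:general} and Corollary~\ref{cor:questions}.

\section{Notation, conventions, and preliminaries}\label{sec:prelim}

We write $[k]=\{1,\dots,k\}$. For a vertex set $S$, the set of vertices with a neighbor in $S$ is $N(S)$, and $N[v]=N(v)\cup\{v\}$. Two vertex sets are \emph{anticomplete} if they are disjoint and no edge joins them. We use the standard facts that treewidth does not increase under taking minors, and that a graph of treewidth at most $w$ is $(w+1)$-colorable.

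\subsection{Probability interpretation}

Given a graph with activities and a vertex set $U$, let $Z(U)$ be the partition function of the subgraph induced by $U$. It is multiplicative over anticomplete unions. For activities $\lambda_v\ge0$ put $\lambda(S)=\sum_{v\in S}\lambda_v$, and let $\mu_U$ be the probability measure that gives an independent set $I\subset U$ the mass $\prod_{v\in I}\lambda_v/Z(U)$. Conditionally on $I\cap S=S'$, the set $I\setminus S$ has law $\mu_{U\setminus(S\cup N(S'))}$. Since $Z(U)\le Z(U\setminus S)\prod_{v\in S\cap U}(1+\lambda_v)$, we have
\begin{equation}\label{eq:vacant}
\mu_U[I\cap S=\emptyset]=Z(U\setminus S)/Z(U)\ge e^{-\lambda(S\cap U)}.
\end{equation}

\subsection{Auxiliary statements}

\begin{lemma}\label{lem:screen}
Suppose that all activities lie in $[0,b]$. Let $A$ be an independent set disjoint from $W$, each of whose vertices has at most $d$ neighbors in $W$. Then
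\[
Z(W\cup A)\ge Z(W)\exp\Big(\frac{e^{-db}}{1+b}\,\lambda(A)\Big).
\]
\end{lemma}

\begin{proof}
The ratio $Z(W\cup A)/Z(W)$ is the $\mu_W$-expectation of
\[
\exp\sum_{v\in A}\one[I\cap N(v)=\emptyset]\log(1+\lambda_v).
\]
Apply Jensen's inequality, \eqref{eq:vacant}, and $\log(1+\lambda_v)\ge\lambda_v/(1+b)$.
\end{proof}

The behavior at the origin follows from classical results.

\begin{lemma}\label{lem:origin}
In a family of graphs of bounded treewidth, the univariate zeros avoid a neighborhood of $0$ if and only if the degrees are bounded.
\end{lemma}

\begin{proof}
Graphs of maximum degree at most $d$ have a common zero-free disc around $0$ \cite{She,ScS}. Conversely, if $0<r<1$ and $Z_G$ has no zero in $[-r,0]$, then $Z_{G'}(-r)>0$ for all induced subgraphs $G'$ of $G$ \cite[Theorem~2.10]{ScS}. If the degrees are unbounded, then by bounded colorability the family contains induced stars with arbitrarily many leaves. A star with $d$ leaves gives the value $(1-r)^d-r$, which is negative for large $d$.
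\end{proof}

\section{Graph recursion operators}\label{sec:operators}

Let $\GG_k$ be the set of finite graphs with $k\ge1$ distinct \emph{marked} vertices, labeled by $[k]$. We often identify a marked vertex with its label. For $G\in\GG_k$ we denote the set of marked vertices by $\partial G$, and call $G^\circ=V(G)\setminus\partial G$ the \emph{interior}.

\begin{definition}[General recursion operator]\label{def:general}
Fix a graph $\Sigma\in\GG_k$, called the \emph{frame}, and injective maps $\iota_1,\dots,\iota_m\colon[k]\to V(\Sigma)$, where $m\ge2$. For $G\in\GG_k$, form the disjoint union of $\Sigma$ and $m$ copies of $G$, and identify the vertex labeled $j$ in the $i$-th copy with $\iota_i(j)$, for all $i$ and $j$. The result, with the marked vertices of $\Sigma$, is $\RR(G)\in\GG_k$.
\end{definition}

\begin{definition}[Gluing operator]\label{def:gluing}
For each $j\in[k]$ fix a partition $\mathcal B_j$ of $[m]$. Let $\Sigma$ be the edgeless graph on the pairs $(j,B)$ with $B\in\mathcal B_j$, with any choice of $k$ distinct labeled vertices, and let $\iota_i(j)$ be the pair $(j,B)$ with $i\in B$. The resulting operator is a \emph{gluing operator}. We write $(\Lambda(j),\Phi(j))$ for the vertex of $\Sigma$ labeled $j$.
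\end{definition}

Gluing operators are exactly the operators of \cite[Definition~3.1]{HP}. The $n$-th iterate of a gluing operator is again one, with label map $\Lambda^n$. A gluing operator is \emph{non-degenerate} if $\#\Phi(j)=1$ for all $\Lambda$-periodic labels $j$. It is \emph{expanding} if for some iterate the sets $\Phi(j)$ are pairwise disjoint.

An \emph{operator with connecting graphs} \cite{HP24} arises from a gluing operator by replacing each vertex of the frame by a connected graph, inside which the corresponding vertices $\iota_i(j)$ and marked vertices are chosen. It is called non-degenerate or expanding if the gluing operator is.

The graph $G_n=\RR^n(G_0)$ contains $m^{n-t}$ canonical copies of $G_t$, the \emph{cells of level $t$}. A cell $c$ has its own marked vertices $\partial c$ and interior $c^\circ$. The cells form a rooted tree, in which a cell of positive level has $m$ children. Two cells are \emph{unrelated} if they are distinct and neither descends from the other. We will use the following facts freely.
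\begin{itemize}
\item Every edge with an endpoint in $c^\circ$ belongs to $c$. So a connected set that meets $c^\circ$ and avoids $\partial c$ lies in $c^\circ$.
\item If $c'$ descends from $c$, then $c'\subset c$ and $(c')^\circ\subset c^\circ$. If $c$ and $c'$ are unrelated, then $c^\circ\cap c'=\emptyset$.
\item The copies of the frame and the cells of level $0$ are the bags of a tree decomposition. So the graphs $G_n$ have bounded treewidth.
\end{itemize}

A \emph{$t$-junction} is a vertex that is marked in some cell of level $t$. Let $d_t\in[1,\infty]$ be the least distance between distinct marked vertices of $G_t$. For gluing operators every vertex and edge of $G_n$ belongs to a cell of level $t$, for each $t\le n$. Therefore
\begin{equation}\label{eq:junction}
\text{distinct $t$-junctions of $G_n$ are at distance at least $d_t$.}
\end{equation}
In particular $d_t$ is non-decreasing. If the sets $\Phi(j)$ are pairwise disjoint, a path between distinct marked vertices of $G_{t+1}$ passes through a third $t$-junction, so $d_{t+1}\ge2d_t$. Hence $d_t\to\infty$ for expanding operators. The facts about cells and junctions remain valid if the operator varies from step to step within a finite set.

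\section{Renormalization map and the invariant variety}\label{sec:renorm}

In this section and the next we fix a starting graph $G_0$ and a gluing operator $\RR$ with $\Lambda^2=\Lambda$. Every gluing operator has an iterate with this property.

\subsection{Classification of the labels}

A label $j$ is \emph{fixed} if $\Lambda(j)=j$, and \emph{transient} otherwise. All values of $\Lambda$ are fixed. Let $c'$ be the $i$-th child of a cell $c$, and let $v$ be the vertex labeled $j$ in $c'$. Definition~\ref{def:gluing} gives the first two statements below, and together they give the third.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} If $j$ is transient, then $v\in c^\circ$.
\item\label{L2} The vertex $v$ carries a fixed label in $c$ if and only if $j$ is fixed and $i\in\Phi(j)$. That label is then $j$.
\item\label{L3} Unless $j$ is fixed and $i\in\Phi(j)$, the vertex $v$ is interior to the parent of $c$.
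\end{enumerate}

\begin{definition}
A label $j$ is \emph{critical} if it is fixed and $\#\Phi(j)\ge2$. A critical label $j$ is \emph{inert} if every neighbor of $j$ in $G_0$ carries a fixed label $j'$ with $\Phi(j')\supset\Phi(j)$. The other critical labels are \emph{heavy}. We write $Q$, $J$ and $H$ for the sets of transient, inert and heavy labels. For non-empty $B\subset[m]$, the \emph{block} $P_B$ consists of the fixed labels $j\notin H$ with $\Phi(j)=B$.
\end{definition}

The sets $Q$, $H$ and the blocks partition $[k]$, and $J$ is the union of the blocks with $\#B\ge2$. A neighbor in $G_0$ of an inert label is either heavy or lies in the same block.

\subsection{The renormalization map}

Let all activities be equal to $\lambda\in\C$. If $G\in\GG_k$ and $Z(G^\circ)\ne0$, define for $x\subset[k]$
\[
f_G(x)=\one[x\text{ is independent}]\,\frac{Z(G^\circ\setminus N(x))}{Z(G^\circ)}.
\]
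Then
\begin{equation}\label{eq:ZG}
Z_G(\lambda)=Z(G^\circ)\sum_{x\subset[k]}\lambda^{\#x}f_G(x).
\end{equation}
For a complex function $f$ on the subsets of $[k]$, put
\begin{equation}\label{eq:F}
\widehat F_\lambda f(x)=\sum_{y\subset\Sigma^\circ}\lambda^{\#y}\prod_{i=1}^mf\big(\iota_i^{-1}(x\cup y)\big),\qquad F_\lambda f=\frac{\widehat F_\lambda f}{\widehat F_\lambda f(\emptyset)},
\end{equation}
where $F_\lambda f$ is defined if the denominator is non-zero. This is the renormalization map of \cite{HP} in an affine chart. Sorting independent sets by their intersection with the frame gives
\begin{equation}\label{eq:semi}
Z(\RR(G)^\circ)=Z(G^\circ)^m\,\widehat F_\lambda f_G(\emptyset),\qquad f_{\RR(G)}=F_\lambda f_G,
\end{equation}
the second identity holding whenever $F_\lambda f_G$ is defined.

Let $\XX$ be the affine space of functions $f$ with $f(\emptyset)=1$ and
\begin{equation}\label{eq:X}
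f(x\cup\{j\})=\one[x\cap N_{G_0}(j)=\emptyset]\,f(x)\qquad\text{for all }j\in J\setminus x.
\end{equation}
Inert vertices have no interior neighbors, so $f_{G_0}\in\XX$ when it is defined. Moreover, $F_\lambda$ preserves $\XX$. Indeed, adding $j\in J$ to $x$ affects only the factors in \eqref{eq:F} with $i\in\Phi(j)$. For these $i$, every neighbor $j'$ of $j$ is sent by $\iota_i$ to the marked vertex $j'$, so each of these factors is multiplied by the indicator in \eqref{eq:X}.

For $f\in\XX$ and $x\cap H=\emptyset$, repeated use of \eqref{eq:X} gives
\begin{equation}\label{eq:inert}
f(x)=f(x\setminus J)\prod_{\#B\ge2}f(x\cap P_B),\qquad f(x\cap P_B)\in\{0,1\}\ \text{ if }\#B\ge2 .
\end{equation}

\subsection{The invariant variety}

For $f\in\XX$ define
\[
\Pi f(x)=\one[x\cap H=\emptyset]\;f(x\cap Q)\prod_Bf(x\cap P_B).
\]
The neighbors of an inert label lie in $H$ or in its own block, so $\Pi f\in\XX$. Clearly $\Pi^2=\Pi$. We set
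\[
\MM=\{f\in\XX:\Pi f=f\},\qquad \Delta(f)=\|f-\Pi f\|,
\]
where $\|\cdot\|$ is the maximum norm. Starting from \eqref{eq:inert} and splitting off the blocks $P_{\{i\}}$ one at a time, we see that on bounded subsets of $\XX$ the defect $\Delta(f)$ is at most a constant times the largest of the numbers
\begin{align}
&|f(x)|, && x\cap H\ne\emptyset,\label{eq:def1}\\
&|f(a\cup x)-f(a)f(x)|, && i\in[m],\ \ a\subset P_{\{i\}},\ \ x\subset[k]\setminus(P_{\{i\}}\cup H\cup J).\label{eq:def2}
\end{align}

\begin{prop}[Dynamics on $\MM$]\label{prop:retract}
If $f\in\MM$ and $F_\lambda f$ is defined, then $F_\lambda f\in\MM$. If $F^2_\lambda f$ is defined as well, then $F_\lambda^2f=F_\lambda f$.
\end{prop}

\begin{proof}
A term of \eqref{eq:F} vanishes if $x\cup y$ contains a frame vertex $(j,B)$ with $j\in H$. In particular $\widehat F_\lambda f(x)=0$ if $x$ meets $H$. Divide the remaining frame vertices into three classes:
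\begin{enumerate}[label=(\arabic*)]
\item those that carry a fixed label in $\Sigma$;
\item the other vertices $(j,B)$ with $j$ fixed;
\item the vertices $(j,B)$ with $j\in Q$, which are unmarked by \ref{L1}.
\end{enumerate}
Substitute $f=\Pi f$ in \eqref{eq:F}. By \ref{L2}, the factor belonging to $P_B$ in the $i$-th copy involves only class (1) if $i\in B$, and only class (2) otherwise. The factor belonging to $Q$ involves only class (3). The sum therefore factors, and for $x\cap H=\emptyset$ we get
\[
\widehat F_\lambda f(x)=\prod_Bf(x\cap P_B)^{\#B}\cdot\alpha(x\cap Q)\cdot\beta .
\]
Here $\beta$ does not depend on $x$, and the function $\alpha$ is determined by $\lambda$ and the restrictions of $f$ to the blocks. By \eqref{eq:inert} the exponents $\#B$ can be dropped. Thus
\[
F_\lambda f(x)=\one[x\cap H=\emptyset]\,\frac{\alpha(x\cap Q)}{\alpha(\emptyset)}\prod_Bf(x\cap P_B).
\]
This function lies in $\MM$, has the same restrictions to the blocks as $f$, and is determined by these restrictions.
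\end{proof}

\begin{prop}[Dynamics near $\MM$]\label{prop:super}
On every compact subset of $\C\times\XX$ on which $F_\lambda^2f$ is defined, we have $\Delta(F_\lambda^2f)=O(\Delta(f)^2)$.
\end{prop}

\begin{proof}
By homogeneity $F^2_\lambda f=\widehat F_\lambda^2f/\widehat F_\lambda^2f(\emptyset)$, and the denominator is bounded away from zero. Also
\begin{equation}\label{eq:F2}
\widehat F^2_\lambda f(x)=\sum_y\lambda^{\#y}\prod_cf\big((x\cup y)|_c\big).
\end{equation}
Here $y$ runs over the sets of unmarked $0$-junctions of $G_2$, the product is over the cells $c$ of level $0$, and $(x\cup y)|_c$ is the set of labels in $c$ of the vertices of $(x\cup y)\cap\partial c$. We bound \eqref{eq:def1} and \eqref{eq:def2} for $F_\lambda^2f$.

If $x$ contains a heavy label $j$, then every term of \eqref{eq:F2} has at least two factors whose argument contains $j$. Each has modulus at most $\Delta(f)$. This settles \eqref{eq:def1}.

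Now fix $i$, put $P=P_{\{i\}}$, and let $a$ and $x$ range as in \eqref{eq:def2}. Let $c_*$ be the $i$-th child of the $i$-th child of $G_2$. The marked vertices in $P$ lie in no other cell of level $0$. Hence
\[
\widehat F_\lambda^2f(a\cup x)=\sum_{u\subset[k]\setminus P}A(a,u)\,K(u,x),
\]
where
\[
A(a,u)=f(a\cup u),\qquad K(u,x)=\sum_{y:\,(x\cup y)|_{c_*}=u}\lambda^{\#y}\prod_{c\ne c_*}f\big((x\cup y)|_c\big).
\]

We claim that the matrices $A$ and $K$ have rank at most one when $f\in\MM$. For $A$ this is immediate. For $K$, let $S$ be the set of vertices that carry a fixed label in a cell of level $1$. Such a vertex has the same label in all cells of level $1$ that contain it. The set $S$ contains all marked vertices of $G_2$. By \ref{L2}, in each cell of level $0$ the vertices labeled by $Q$ lie outside $S$, and those labeled by any one block lie either all in $S$ or all outside $S$. So after substituting $f=\Pi f$, the summand of $K(u,x)$ is a function of $y\setminus S$ times a function of $x$ and $y\cap S$.

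It remains to look at the constraint $(x\cup y)|_{c_*}=u$. A vertex of $\partial c_*\cap S$ has a fixed label $j$ with $i\in\Phi(j)$, so it is the marked vertex $j$ of $G_2$. Since $j$ is critical or belongs to $P$, this vertex is in neither $x$ nor $y$. The constraint thus involves only $u$ and $y\setminus S$. Hence $K(u,x)$ is a function of $u$ times a function of $x$, as claimed.

The $2\times2$ minors of $A$ and $K$ are polynomials in $(\lambda,f)$ that vanish at $(\lambda,\Pi f)$, so they are $O(\Delta(f))$. By the Cauchy--Binet formula, the $2\times2$ minors of $AK$ are $O(\Delta(f)^2)$. The minor with rows $\emptyset,a$ and columns $\emptyset,x$, divided by $\widehat F_\lambda^2f(\emptyset)^2$, is the expression in \eqref{eq:def2} for $F_\lambda^2f$.
\end{proof}

\section{Decay of correlation}\label{sec:decay}

\begin{prop}\label{prop:decay}
For every $\lambda>0$ we have $\Delta(f_{G_n})\to0$ as $n\to\infty$.
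\end{prop}

\begin{proof}
Let $n\ge2$ and $f=f_{G_n}$. Then $f\in\XX$ and $0\le f\le1$, so it suffices to bound \eqref{eq:def1} and \eqref{eq:def2}.

Let $j$ be heavy. There are a neighbor $u$ of $j$ in $G_0$ and an index $i\in\Phi(j)$ such that $u$ does not carry a fixed label $j'$ with $i\in\Phi(j')$. By \ref{L2} and \ref{L3}, the copy of $u$ in the $i$-th child of the $i$-th child of $G_2$ is an interior vertex of $G_2$ adjacent to the marked vertex $j$. In $G_n$, the marked vertex $j$ is labeled $j$ in at least $2^{n-2}$ cells of level $2$. Choose an interior neighbor in each of them. These vertices form an independent set and have degree less than $\#V(G_2)$. By Lemma~\ref{lem:screen} there is $\gamma>0$, independent of $n$, such that for all $x\ni j$
\[
f(x)\le Z(G_n^\circ\setminus N(j))/Z(G_n^\circ)\le\exp(-\gamma2^{n}).
\]

Next take $i,a,x$ as in \eqref{eq:def2}. As in \cite[Section~5]{HP}, we use nested separating sets. Let $c_n=G_n$, and let $c_{t-1}$ be the $i$-th child of $c_t$. Let $P^+$ be the set of fixed labels $j$ with $i\in\Phi(j)$. These label the same vertices in every $c_t$, and we have $a\subset P^+$ and $x\cap P^+=\emptyset$. By \ref{L3},
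\[
S_t:=\partial c_t\setminus P^+\subset c_{t+2}^\circ\qquad(0\le t\le n-2).
\]
For these $t$ it follows that $c_t\cap x=\emptyset$, and so $c_t^\circ\cap N(x)=\emptyset$. The vertices of $a$ lie in no cell of level $0$ other than $c_0$, so $N(a)\subset c_0$.

If $a$ or $x$ is not independent, then \eqref{eq:def2} is zero. Otherwise $a\cup x$ is independent, and
\[
f(a\cup x)-f(a)f(x)=f(x)\Big(\mu_{G_n^\circ\setminus N(x)}[I\cap N(a)=\emptyset]-\mu_{G_n^\circ}[I\cap N(a)=\emptyset]\Big).
\]
Draw independent samples from the two measures, and inspect them on the disjoint sets $S_{n-2},S_{n-4},\dots$ in this order. By \eqref{eq:vacant}, whatever has been seen before, both samples avoid $S_t$ with conditional probability at least $e^{-2k\lambda}$. The first time this happens, both avoid $\partial c_t$, and their restrictions to $c_t\supset N(a)$ have the same conditional law $\mu_{c_t^\circ}$. Hence \eqref{eq:def2} is at most $(1-e^{-2k\lambda})^{\lfloor n/2\rfloor}$.
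\end{proof}

\section{Absence of zeros}\label{sec:zeros}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The statement about the origin is Lemma~\ref{lem:origin}. We fix $\lambda_0>0$ and look for a common zero-free disc around it. The sequence $(G_n)$ is a union of finitely many sequences generated by any given iterate of $\RR$, so we may assume that $\Lambda^2=\Lambda$.

Let $\KK$ be the compact set of $f\in\XX$ with values in $[0,1]$. It is preserved by $\Pi$. If $f\in\XX$ is non-negative, then $\widehat F_{\lambda_0}f(\emptyset)\ge1$ and $F_{\lambda_0}f$ is non-negative. So there is $r>0$ such that, on the compact set
\[
\Omega=\{(\lambda,f)\in\C\times\XX:\ |\lambda-\lambda_0|\le r,\ \dist(f,\KK)\le r\},
\]
the first four iterates of $F_\lambda$ are defined at $f$ and at $\Pi f$, and $\sum_x\lambda^{\#x}f(x)\ne0$. There is $C\ge1$ such that on $\Omega$
\begin{equation}\label{eq:two}
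\Delta(F_\lambda^2f)\le C\Delta(f)^2,\qquad\|F_\lambda^4f-F_\lambda^2f\|\le C\Delta(f).
\end{equation}
The first inequality is Proposition~\ref{prop:super}. The second holds because $F_\lambda^4-F_\lambda^2$ is Lipschitz on compact subsets of its domain and vanishes at $\Pi f$, by Proposition~\ref{prop:retract}.

Put $\eta=\min\{1/(2C),\,r/(4C)\}$ and $f_n=f_{G_n}$. By Proposition~\ref{prop:decay} there is $n_0$ with $\Delta(f_{n_0}),\Delta(f_{n_0+1})<\eta$ at $\lambda_0$. Choose a disc $D$ around $\lambda_0$, of radius at most $r$, on which these inequalities persist and on which
\[
Z(G_n^\circ)\ne0,\qquad\dist(f_n,\KK)\le r/2\qquad\text{for all }n\le n_0+3 .
\]
Let $\lambda\in D$ and $n\in\{n_0,n_0+1\}$. Using \eqref{eq:semi} and \eqref{eq:two}, induction on $j\ge0$ gives
\[
\Delta(f_{n+2j})\le2^{-j}\eta,\qquad\|f_{n+2j+4}-f_{n+2j+2}\|\le C2^{-j}\eta .
\]
The induction can be continued because these increments sum to at most $r/2$, so the orbit never leaves $\Omega$. Thus $(\lambda,f_n)\in\Omega$ for all $n\ge0$, and $Z(G_n^\circ)\ne0$ by \eqref{eq:semi}. Now \eqref{eq:ZG} shows that $Z_{G_n}(\lambda)\ne0$.
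\end{proof}

\section{Zero-free sectors for graphs of bounded treewidth}\label{sec:tw}

A \emph{limit tree} of a family $\CC$ is a subdivision $T$ of the infinite rooted binary tree such that every finite subtree of $T$ is an induced subgraph of a member of $\CC$. Each edge is subdivided finitely often, with no uniform bound.

\begin{theorem}\label{thm:tw}
Let $\CC$ be a family of graphs of treewidth at most $w$ without induced $D_s$. If $\CC$ has no limit tree, then it is sectorially zero-free.
\end{theorem}

Throughout this section $\CC$ is as in the theorem, graphs belong to $\CC$, and the activities $\lambda_v$ lie in $[0,b]$. The constants $C,\gamma>0$ depend only on $w,s,b$.

\subsection{Two structural lemmas}

\begin{lemma}\label{lem:block}
For $u\in W$ we have $\mu_W[u\in I]\le C\lambda_u\exp\big(-\gamma\lambda(N(u)\cap W)\big)$.
\end{lemma}

\begin{proof}
Put $r=(w+1)s$ and $d=r(s+1)$. Fewer than $r$ neighbors of $u$ have $d$ or more neighbors outside $N[u]$. Otherwise, using $(w+1)$-colorability, we can greedily choose $r$ disjoint induced stars, each with its center in $N(u)$ and $s$ leaves outside $N[u]$. Contracting the stars and coloring the resulting minor, we find $s$ pairwise anticomplete stars. Together with $u$ they induce $D_s$.

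The other neighbors of $u$ in $W$ contain an independent set $A$ with
\[
\lambda(A)\ge\big(\lambda(N(u)\cap W)-rb\big)/(w+1).
\]
With $W'=W\setminus N[u]$ we have $\mu_W[u\in I]\le\lambda_uZ(W')/Z(W'\cup A)$. Now apply Lemma~\ref{lem:screen}.
\end{proof}

\begin{lemma}\label{lem:split}
Let $\sigma$ be a non-negative function on the subsets of a vertex set $U$. Suppose that $\sigma(\emptyset)=0$, that $\sigma(A\cup B)\le\sigma(A)+\sigma(B)$ for anticomplete $A,B$, and that $\sigma(A)\le\sigma(A\setminus\{v\})+4b$ for all $A,v$. If
\[
\sigma(U)\ge K:=3+4b(w+1),
\]
then there are anticomplete sets $U^1,U^2\subset U$ with $\sigma(U^1),\sigma(U^2)\ge1$.
\end{lemma}

\begin{proof}
Take a rooted tree decomposition of the graph induced by $U$, with bags of size at most $w+1$ and at most two children per node. For a node $p$, let $W_p$ consist of the vertices that occur only in bags at or below $p$. Choose a lowest node $p$ with $\sigma(W_p)\ge1$, and let $S$ be its bag. The set $W_p\setminus S$ is the anticomplete union of the sets $W_{p'}$ over the children $p'$ of $p$, so $\sigma(W_p\setminus S)\le2$. The sets $U^1=W_p$ and $U^2=U\setminus(W_p\cup S)$ are anticomplete, and $\sigma(U)\le4b(w+1)+2+\sigma(U^2)$.
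\end{proof}

\subsection{The exploration process}

A \emph{state} is a pair $X=(U,L)$ of disjoint vertex sets with $L$ independent. We put $a(X)=\lambda(U\cap N(L))$ and call $|X|=\#L+a(X)$ the \emph{size} of $X$. Define a Markov chain $X_t=(U_t,L_t)$ by drawing $I$ from $\mu_{U_t}$ and setting
\[
U_{t+1}=U_t\setminus N(L_t),\qquad L_{t+1}=I\cap N(L_t).
\]
A \emph{trajectory} is a finite sequence of states that has positive probability for this chain. Along a trajectory the \emph{layers} $L_t$ are disjoint independent sets, edges occur only between consecutive layers, and every vertex of $L_{t+1}$ has a neighbor in $L_t$.

\begin{lemma}\label{lem:tails}
We have $\E\, e^{\gamma|X_1|}\le e^{C'a(X_0)}$, where $C'=Ce^\gamma$. For fixed $t$ and $M$, the sizes $|X_1|,\dots,|X_t|$ have exponential tails, uniformly over all graphs, activities and initial states of size at most $M$.
\end{lemma}

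\begin{proof}
Inspect the vertices $u\in U_0\cap N(L_0)$ one at a time. Just before $u$ is inspected, the unseen part of $I$ has law $\mu_W$, where $W$ is $U_0$ minus the inspected vertices and the neighbors of those found in $I$. Put $\xi_u=\one[u\in I]\,(1+\lambda(N(u)\cap W))$. Then $|X_1|\le\sum_u\xi_u$. By Lemma~\ref{lem:block}, the conditional expectation of $e^{\gamma\xi_u}$ is at most $1+C'\lambda_u$. This proves the first claim. By Jensen's inequality,
\[
\E\big[e^{\beta|X_{j+1}|}\mid X_j\big]\le e^{(C'/\gamma)\beta|X_j|}\qquad(0<\beta\le\gamma).
\]
Iterating this with a sufficiently small $\beta$ proves the second.
\end{proof}

Let $p_r(X)$ be the probability that $L_r\ne\emptyset$ when $X_0=X$. It is non-increasing in $r$. For $r\ge1$ the number $q_r(X)=1-p_r(X)$ is positive, by \eqref{eq:vacant}.

\begin{lemma}\label{lem:survival}
Let $r\ge1$. Then:
\begin{enumerate}[label={\normalfont(\alph*)}]
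\item $q_r(A\cup B,L)=q_r(A,L)\,q_r(B,L)$ for anticomplete $A,B$;
\item $q_r(U,L)\ge e^{-2b}q_r(U\setminus\{v\},L)$;
\item $p_r(U,L)\le e^{a(U,L)}\sum_{x\in L}p_r(U,\{x\})$.
\end{enumerate}
\end{lemma}

\begin{proof}
Associate with $(U,L)$ a pair of independent samples $I\sim\mu_U$ and $I'\sim\mu_{U\setminus N(L)}$. The layer $L_t$ can be realized as the set of vertices at distance $t$ from $L$ in the graph induced by $L\cup I\cup I'$. Indeed, the first such set is $L_1=I\cap N(L)$, and given $L_1$, the pair $(I',I\setminus L_1)$ is distributed as the pair associated with $X_1$.

Part (a) follows because the pair has independent restrictions to $A$ and $B$, and a shortest path from $L$ meets only one of these sets. For (b), condition on $v\notin I\cup I'$. This event has probability at least $e^{-2b}$ and yields the pair for $(U\setminus\{v\},L)$. For (c), a vertex at distance $r$ from $L$ is, for some $x\in L$, at distance $r$ from $x$ in the graph induced by $\{x\}\cup I\cup I'$. The pair for $(U,L)$ is the pair for $(U,\{x\})$ conditioned on $I'\cap N(L)=\emptyset$, and this event has probability at least $e^{-a(U,L)}$.
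\end{proof}

\subsection{Growing a limit tree}

Fix a sequence of graphs in $\CC$ with activities, indexed by $\nu\in\mathbb N$. To avoid passing to subsequences repeatedly, fix a non-principal ultrafilter on $\mathbb N$ and write $\Lim$ for limits along it. In the rest of this section vertices, sets and states depend on $\nu$, which we suppress. Statements about them are meant for \emph{almost all} $\nu$, that is, on a set in the ultrafilter. A state or trajectory is \emph{bounded} if the sizes involved are bounded independently of $\nu$. The length of a trajectory is independent of $\nu$.

\begin{lemma}\label{lem:grow}
Let $\PP$ be a collection of bounded states. Suppose that for every $X_0=(U,L)\in\PP$ the following hold:
\begin{enumerate}[label={\normalfont(P\arabic*)}]
\item\label{P1} there is $(U',\{x\})\in\PP$ with $x\in U\cap N(L)$ and $U'\subset U\setminus N(L)$;
\item\label{P2} there are a bounded trajectory $X_0,\dots,X_t$ and anticomplete sets $U^1,U^2\subset U_t$ with $(U^1,L_t),(U^2,L_t)\in\PP$.
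\end{enumerate}
Then $\PP$ is empty.
\end{lemma}

\begin{proof}
Otherwise \ref{P1} gives a state $(U,\{x\})\in\PP$. Apply \ref{P2} to it. For $j=1,2$, apply \ref{P1} twice to $(U^j,L_t)$, obtaining first $(V^j,\{y_j\})$ and then $(W^j,\{x_j\})$. The set
\[
Y=L_0\cup\dots\cup L_t\cup\{y_1,y_2\}\cup\{x_1,x_2\}\subset U\cup\{x\}
\]
has bounded cardinality. It induces a connected bipartite graph in which $x_1$ and $x_2$ have degree one. The sets $W^1$ and $W^2$ are anticomplete, and $W^j$ is anticomplete to $Y\setminus\{x_j\}$.

Let $Y'\subset Y$ be a minimal connected set containing $x,x_1,x_2$. By a standard argument it induces a tree. If not, then being triangle-free it has a maximal $2$-connected subgraph with at least four vertices. Removing the edges of this subgraph leaves one component for each of its vertices. One component contains none of $x,x_1,x_2$ and can be deleted, contradicting minimality.

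So $Y'$ consists of a possibly trivial path from $x$ to some vertex, followed by two non-trivial paths to $x_1$ and $x_2$. There are finitely many possible shapes, so the shape is the same for almost all $\nu$. Repeat the construction from $(W^1,\{x_1\})$ and $(W^2,\{x_2\})$, and so on. After any finite number of rounds, the union of the pieces is an induced tree for almost all $\nu$. Omitting the initial path, we obtain a limit tree of $\CC$, contrary to assumption.
\end{proof}

We apply this lemma twice. The first application shows that the exploration dies out.

\begin{prop}\label{prop:extinct}
For every bounded state $X$ we have $\Lim p_r(X)\to0$ as $r\to\infty$.
\end{prop}

\begin{proof}
Let $\PP$ consist of the bounded states with $\inf_r\Lim p_r(X)>0$. Take $X_0\in\PP$, and denote this infimum by $\rho$. For all $t$ and $\eta>0$ there is $R=R(\nu)$ with $\Lim R=\infty$ and $p_{t+R}(X_0)>\rho-\eta$: take the largest $R\le\nu$ satisfying the inequality.

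For \ref{P1}, take $t=1$ and $\eta=\rho/2$, so that $\E\,p_R(X_1)>\rho/2$. By Lemma~\ref{lem:tails} there is a bounded value of $X_1$ with $p_R(X_1)\ge\rho/4$. By Lemma~\ref{lem:survival}(c), some $x\in L_1$ has $\Lim p_R(U_1,\{x\})>0$. Thus $(U_1,\{x\})\in\PP$.

For \ref{P2}, choose $\eta<\rho/2$ with $2\eta/(\rho-2\eta)\le e^{-K}$, then $t$ with $\Lim p_t(X_0)<\rho+\eta$, and then $R$. By Lemma~\ref{lem:tails}, for large $M$ the event
\[
\{L_t\ne\emptyset\text{ and }|X_0|,\dots,|X_t|\le M\}
\]
has probability at least $\rho-2\eta$. Its intersection with $\{L_{t+R}=\emptyset\}$ has probability at most $2\eta$. So some trajectory in this event has $q_R(X_t)\le e^{-K}$. By Lemma~\ref{lem:survival}, we can apply Lemma~\ref{lem:split} to $\sigma(A)=-\log q_R(A,L_t)$, $A\subset U_t$. It gives anticomplete sets with $p_R(U^j,L_t)\ge1-e^{-1}$, which proves \ref{P2}. By Lemma~\ref{lem:grow}, $\PP$ is empty.
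\end{proof}

\subsection{From zeros to trees}

\begin{proof}[Proof of Theorem~\ref{thm:tw}]
Suppose the conclusion fails for some $b$. Then there is a sequence of graphs $G\in\CC$ with activities $z_v=\lambda_ve^{\ii\theta_v}$ such that $Z_G(\zbf)=0$, $\lambda_v\in[0,b]$ and $|\theta_v|\le\epsilon^2$, where $0<\epsilon=\epsilon(\nu)\to0$. We may assume $\epsilon\le\min\{1,1/(2b),\gamma/4\}$. Write $\theta(I)=\sum_{v\in I}\theta_v$, and let $\phi(W)$ be the $\mu_W$-expectation of $e^{\ii\theta(I)}$. This is the ratio of the complex to the real partition function of $W$.

\smallskip\noindent\emph{Step 1: a logarithm.}
Since $\phi(\emptyset)=1$ and $\phi(V(G))=0$, the inequality
\begin{equation}\label{eq:ratio}
|\phi(W\cup\{v\})-\phi(W)|\le\epsilon\lambda_v|\phi(W)|\qquad(v\notin W)
\end{equation}
cannot always hold. Choose a violating pair $(W,v)=(U_*,x_*)$ with $\#U_*$ minimal. Then $\phi$ does not vanish on subsets of $U_*$. Define $\psi$ on these subsets by $\psi(\emptyset)=0$ and
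\[
\psi(W\cup\{v\})-\psi(W)=\epsilon^{-1}\Log\big(\phi(W\cup\{v\})/\phi(W)\big).
\]
This is consistent. Each ratio lies within $1/2$ of $1$, so adding two vertices in either order gives the same sum of principal logarithms. We have $\phi=e^{\epsilon\psi}$, the increment above has modulus at most $2\lambda_v$, and $\psi$ is additive over anticomplete unions. For states $X=(U,L)$ with $U\subset U_*$, put
\[
g(X)=\psi(U\setminus N(L))-\psi(U),\qquad\text{so that}\quad|g(X)|\le2a(X).
\]
Let $\PP$ consist of the bounded states of this kind with $\Lim|g(X)|>0$.

\smallskip\noindent\emph{Step 2: $\PP$ is not empty.}
Let $X=(U_*,\{x_*\})$ and $p=\mu_{U_*\cup\{x_*\}}[x_*\in I]$. Then
\[
\phi(U_*\cup\{x_*\})/\phi(U_*)-1=p\big(e^{\ii\theta_{x_*}+\epsilon g(X)}-1\big).
\]
The failure of \eqref{eq:ratio} and Lemma~\ref{lem:block} give
\[
\epsilon\lambda_{x_*}<C\lambda_{x_*}e^{-\gamma a(X)}\,\epsilon\,(\epsilon+|g(X)|)\,e^{2\epsilon a(X)}.
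\]
Hence $e^{\gamma a(X)/2}<C(\epsilon+|g(X)|)\le C(1+2a(X))$. So $a(X)$ is bounded and $\Lim|g(X)|\ge1/C$.

\smallskip\noindent\emph{Step 3: propagation.}
Conditioning on $L_1$ in the definition of $\phi(U_0)$ and dividing by $\phi(U_1)$, we obtain
\[
e^{-\epsilon g(X_0)}=\E\,e^{\ii\theta(L_1)+\epsilon g(X_1)} .
\]
The exponent on the right has modulus at most $2\epsilon|X_1|$, and $|\theta(L_1)|\le\epsilon^2|X_1|$. Expand both sides to first order and bound the remainder with Lemma~\ref{lem:tails}. This gives $g(X_0)=-\E\,g(X_1)+O_M(\epsilon)$, uniformly over states of size at most $M$. Consequently
\[
\E|g(X_j)|\le\E|g(X_{j+1})|+O_M(\epsilon)+2\,\E\big[|X_j|\,\one[|X_j|>M]\big].
\]
Take $\Lim$ and then let $M\to\infty$. By Lemma~\ref{lem:tails}, for bounded $X_0$ and every fixed $t$,
\begin{equation}\label{eq:propagate}
\Lim|g(X_0)|\le\Lim\E|g(X_t)|.
\end{equation}

\smallskip\noindent\emph{Step 4: branching.}
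Let $X_0\in\PP$ and $\rho=\Lim|g(X_0)|$. For each $t$, Lemma~\ref{lem:tails} provides $M$ such that the trajectories containing a state of size greater than $M$ contribute less than $\rho/3$ to $\E|g(X_t)|$.

Taking $t=1$ in \eqref{eq:propagate}, we find a bounded value of $X_1$ with $|g(X_1)|\ge\rho/2$. If $L_1=\{x_1,\dots,x_q\}$, then
\[
g(X_1)=\sum_{j=1}^qg\big(U_1\setminus N(\{x_1,\dots,x_{j-1}\}),\{x_j\}\big).
\]
As $q$ is bounded, the term of largest modulus gives \ref{P1}.

By Proposition~\ref{prop:extinct} there is $t$ with $\Lim p_t(X_0)<\rho/(3K)$. Since $g(X_t)=0$ when $L_t=\emptyset$, inequality \eqref{eq:propagate} forces a bounded trajectory with $|g(X_t)|\ge K$. The function $\sigma(A)=|g(A,L_t)|$, $A\subset U_t$, satisfies the hypotheses of Lemma~\ref{lem:split} by Step~1. This gives \ref{P2}. Lemma~\ref{lem:grow} now contradicts Step~2.
\end{proof}

\section{General recursion operators}\label{sec:general}

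In the first two subsections $G_n=\RR^n(G_0)$ for a general recursion operator $\RR$. Our aim there is the following statement.

\begin{prop}\label{prop:pump}
If $(G_n)_{n\ge0}$ has a limit tree, then there is $\ell$ such that for every $h$ some $G_n$ contains an induced $(\ell,h)$-tree.
\end{prop}

\subsection{Raising the level}

The next lemma is a pumping argument of the kind used for finite automata. What matters is that $p$ does not depend on $q$.

\begin{lemma}\label{lem:shift}
There is $p\ge1$ such that for every $q\ge0$ there is $n_q$ with the following property. If $n\ge n_q$ and $Y\subset G_n^\circ$ has at most $q$ elements, then the graph induced by $Y\cup\partial G_n$ has a label-preserving embedding in $G_{n+p}$ as an induced subgraph.
\end{lemma}

\begin{proof}
The labeled graph induced by $\partial G_n$ determines the one induced by $\partial G_{n+1}$. So it is eventually periodic in $n$, say with period $p_0$. Put $e=(k+1)^k$ and $p=p_0\cdot e!$. This settles $q=0$.

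For $q\ge1$ put $t=n_{q-1}$ and $n_q=t+e$. Suppose first that every cell of level $t$ has fewer than $q$ elements of $Y$ in its interior. Since $G_n=\RR^{n-t}(G_t)$ and $G_{n+p}=\RR^{n-t}(G_{t+p})$, we can apply the induction hypothesis in each such cell.

Otherwise $Y\subset c_t^\circ$ for a chain of cells $G_n=c_n\supset\dots\supset c_t$. Let $\tau_r\colon[k]\to[k]\cup\{*\}$ send the label of a vertex in $c_r$ to its label in $G_n$, or to $*$ if it has none. Then $\tau_{r-1}$ is determined by $\tau_r$ and the position of $c_{r-1}$ among the children of $c_r$. Two of these maps, at most $e$ levels apart, coincide. Repeating the sequence of positions between them, we find a cell of level $t$ in $G_{n+p}$ with the same map $\tau_t$. Use the copy of $Y$ in that cell.
\end{proof}

\subsection{Ports of a limit tree}

Let $T$ be a limit tree. For each $\nu$, embed the ball of radius $\nu$ around its root as an induced subgraph of some $G_{n(\nu)}$. We keep the ultrafilter conventions of Section~\ref{sec:tw}. Thus a cell $c$ is now a sequence of cells of the graphs $G_{n(\nu)}$. A vertex of $T$ lies in $c$, lies in $c^\circ$, or has label $j$ in $c$ if this is so for almost all $\nu$. At most $k$ vertices of $T$ lie in $\partial c$, and the facts about cells from Section~\ref{sec:operators} remain valid.

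The \emph{cone} $T_x$ consists of $x\in T$ and its descendants. A \emph{port} is a pair $(c,x)$ with $T_x\subset c^\circ$. We say that it lies \emph{in} a cone if $x$ does. The cell of a port contains infinitely many vertices of $T$, so its level tends to infinity along the ultrafilter.

\begin{lemma}\label{lem:ports}
In every cone there are two ports with unrelated cells.
\end{lemma}

\begin{proof}
We adapt the usual three-branch argument for the pathwidth of trees. Suppose that the cells of all ports in $T_y$ are nested. We show by induction on $q\ge1$ that in every cone $T'\subset T_y$ there is a port $(c,x)$ with $\#(T'\cap\partial c)\ge q$. For $q=k+1$ this is absurd.

For $q=1$, take $M>\max\{\#V(G_0),\,\#V(\Sigma)+mk\}$ disjoint cones in $T'$. For each large $\nu$, let $c$ be a cell of least level whose interior contains more than $k$ of their roots. By minimality, $c^\circ$ contains fewer than $M$ of the roots. So the connected set $T'$ meets $\partial c$. One of the cones with its root in $c^\circ$ avoids $\partial c$, and it gives the port.

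For the induction step, take three disjoint cones $T^1,T^2,T^3\subset T'$ and the cells $c_1,c_2,c_3$ provided for them, numbered so that $c_1\supset c_2\supset c_3$. The cone $T^3$ meets $c_2^\circ$. The cone $T^1$ meets $\partial c_1$, which is disjoint from $c_2^\circ$. Hence the connected set $T'\setminus T^2$ meets $\partial c_2$, and $\#(T'\cap\partial c_2)\ge q+1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:pump}]
\emph{Step 1: avoiding finite sets.}
For a cone $T_y$, let $A_y$ be the set of vertices of $T$ that belong to the cell of every port in $T_y$. By Lemma~\ref{lem:ports}, $\#A_y\le k$. The set can only grow when we pass to a smaller cone. So there is a cone on whose subcones it is constant, and which is disjoint from it. Replace $T$ by this cone, and call its root $o$.

Now for every finite $F\subset T$ there is, in every cone, a port whose cell avoids $F$. To see this, treat the vertices of $F$ one at a time, each time inside the cone of the previous port. The cells obtained have common interior vertices, so they are nested. Use the smallest cell together with the last cone.

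\smallskip\noindent\emph{Step 2: types.}
Consider ports $(c,x)$ with $o\notin c$, and let $[o,x]$ be the path in $T$ from $o$ to $x$. The \emph{type} of such a port consists of
\begin{itemize}
\item the level of $c$ modulo $p$, with $p$ as in Lemma~\ref{lem:shift};
\item the labels $j_1,\dots,j_r$ of the vertices of $\partial c$ on $[o,x]$, in order;
\item the set $\mathcal I$ of indices $i<r$ such that the part of $[o,x]$ between $j_i$ and $j_{i+1}$ meets $c^\circ$.
\end{itemize}
There are finitely many types. Call a type \emph{abundant} in a cone if, for every finite $F\subset T$, there is a port of that type in the cone whose cell avoids $F$. By Step~1 every cone has an abundant type. A type abundant in a cone is abundant in all larger cones. Choose a cone $T_*$ with the fewest abundant types, and fix one of them, $\tau$. Then $\tau$ is abundant in every subcone of $T_*$.

\smallskip\noindent\emph{Step 3: a fork.}
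Take a port $(c,x)$ of type $\tau$ in $T_*$, and ports $(c_1',y_1)$, $(c_2',y_2)$ in $T_x$ with unrelated cells. For $j=1,2$, choose a port $(c_j,x_j)$ of type $\tau$ in $T_{y_j}$ whose cell avoids $[o,y_1]\cup[o,y_2]$. The cell $c_j$ shares interior vertices with $c$ and with $c_j'$, but contains neither $x$ nor $y_j$. So it descends from both. It follows that $c_1$ and $c_2$ are unrelated, that $c_1$ avoids $[o,x_2]$, and that $c_2$ avoids $[o,x_1]$.

Put $Y=([o,x_1]\cup[o,x_2])\cap c$ and $q=\#Y$, and let $v\in T_x$ be the vertex at which the two paths separate. Fix one index $\nu$ for which all the finitely many relations among $Y,c,c_1,c_2$ hold, and for which $c_1$ and $c_2$ have level at least $n_q$. Then $c$ is a copy of some $G_{n_*}$. Apply Lemma~\ref{lem:shift} repeatedly inside each of its cells of level $n_q$. For every $u\ge0$ we obtain in $G_{n_*+up}$ a copy of the configuration $(Y,c_1,c_2)$, with the same labels, in which the levels of $c_1$ and $c_2$ are raised by $up$.

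\smallskip\noindent\emph{Step 4: substitution.}
Let $j_1,\dots,j_r$ and $\mathcal I$ be the data of $\tau$. A \emph{realization of depth $h$} in $G_n$ is a vertex set that meets $\partial G_n$ in $\{j_1,\dots,j_r\}$ and whose induced graph, apart from edges between marked vertices, consists of
\begin{itemize}
\item a path from $j_i$ to $j_{i+1}$ through $G_n^\circ$ for each $i\in\mathcal I$;
\item a path from $j_r$ through $G_n^\circ$ to an interior vertex;
\item a $(2q,h)$-tree in $G_n^\circ$ rooted at that vertex.
\end{itemize}
These pieces must be disjoint except for the prescribed endpoints, and the paths in the first two items must have at most $q$ vertices in total.

We show by induction on $h$ that realizations exist for all large $n\equiv n_*\pmod p$. For $h=0$, take the copy of $Y$ and delete the proper descendants of $v$. For the induction step take $u$ large. The levels of $c_1$ and $c_2$ are then large and congruent to $n_*$, so both cells contain realizations of depth $h$. Replace $Y\cap c_j$ by such a realization, for $j=1,2$.

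Since $(c_j,x_j)$ has type $\tau$, nothing changes outside $c_1^\circ\cup c_2^\circ$. Each passage of the path from $v$ to $x_j$ through $c_j^\circ$ is replaced by another with the same endpoints, and its final part now leads to the root of a $(2q,h)$-tree. The new path has length at most $2q$. No other edges arise, because all edges meeting $c_j^\circ$ belong to $c_j$. The result is a realization of depth $h+1$. This proves the proposition with $\ell=2q$.
\end{proof}

\subsection{The characterization}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
If \ref{it:star} and \ref{it:tree} hold, there is no limit tree by Proposition~\ref{prop:pump}, and Theorem~\ref{thm:tw} applies. For the converse it suffices to find zeros on induced subgraphs, as the remaining activities can be set to zero.

Suppose that \ref{it:star} fails. Then for each $B$ there is an induced tree whose root has $A=2^B$ children, each with $B$ leaves attached. Give the leaves activity $z$ and the other vertices activity $1$. The partition function is
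\[
\big((1+z)^B+1\big)^A+(1+z)^{AB}.
\]
It vanishes at $z=(e^{\ii\pi/A}-1)^{-1/B}-1$. With the principal root, this tends to $1$ as $B\to\infty$.

Suppose that \ref{it:tree} fails for some $\ell$. Choose $L>2$ such that $\kappa=L/(L-1)$ satisfies $\kappa^\ell<2$. On an $(\ell,h)$-tree, define numbers $R_v=|R_v|e^{\ii\beta_v}$ from the root downwards. At the root take $R_v=-1$ and $\beta_v=\pi$. If $v$ has $d\in\{1,2\}$ children, put $\alpha=-\beta_v/d$ and set, for each child $u$,
\[
R_u=Le^{\ii\alpha}-1,\qquad\beta_u=\alpha+\Arg(1-e^{-\ii\alpha}/L).
\]
The last term vanishes at $\alpha=0$ and has derivative at most $1/(L-1)$ in modulus. So $|\beta_u|\le\kappa|\beta_v|/d$.

Let $z_v=R_v\prod_u(1+R_u)$, with the product over the children of $v$. If $v$ has children, then $z_v=|R_v|L^d\in(0,(L+1)L^2]$. At a leaf, $|z_v|\le L+1$, and the argument of $z_v$ is at most $\pi(\kappa^\ell/2)^h$ in modulus, which tends to $0$ as $h\to\infty$. By induction from the leaves, the partition function of the subtree rooted at $v$ is the product of $1+R_u$ over its vertices $u$. For the whole tree this product is zero.
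\end{proof}

\subsection{Connecting graphs and varying operators}

\begin{proof}[Proof of Corollary~\ref{cor:questions}]
We check the hypotheses of Theorem~\ref{thm:tw}. The last sentence of the corollary then follows from Lemma~\ref{lem:origin}.

(a) Let $\overline G_n$ be generated from $G_0$ by the underlying gluing operator. Contracting the connecting graphs gives a map $G_n\to\overline G_n$. It sends adjacent vertices to adjacent or equal ones, and each cell onto the corresponding cell. By non-degeneracy, a vertex of $\overline G_n$ lies in at most $M=m^{k+1}$ cells of any given level. In particular the graphs $\overline G_n$ have bounded degree. By expansion, their distances $d_t$ diverge.

The cells of $G_n$ in which a vertex $v$ is marked form at most $m$ subtrees of the tree of cells. If the degree of $v$ exceeds a suitable constant, then $v$ is marked in many cells, hence in $k+1$ nested ones. It has the same label in two of them. Repeating the sequence of positions between these two cells shows that $v$ is marked in a cell of level $0$. On the other hand, projecting to $\overline G_n$ shows that the neighborhood of any vertex meets boundedly many cells of level $0$. So every vertex has boundedly many neighbors of large degree, which excludes $D_s$ for large $s$.

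Suppose that there is a limit tree $T$. If we apply Lemma~\ref{lem:ports} in the cone of a port $(c,x)$, the two new cells are related to $c$ but not to each other, so both descend from $c$. By repetition we get $M+1$ ports with pairwise unrelated cells. Let $F\subset T$ be a finite subtree meeting all these cells, and choose $t$ with $d_t>\#F$. For almost all $\nu$ the cells have level at least $t$, so the projection of $F$ meets $M+1$ distinct cells of level $t$. Being connected, it contains a marked vertex of each of them. By \eqref{eq:junction} these vertices coincide, contradicting the choice of $M$.

(b) Choose $t$ with $d_t\ge2$. Vertices of degree at least $\#V(G_t)$ are $t$-junctions, so no two of them are adjacent. This excludes $D_s$ for $s\ge\#V(G_t)$.

Suppose that there is a limit tree. Choose two disjoint finite subtrees $F_1,F_2$, each containing the initial vertices of $k+1$ disjoint infinite paths. Let $F$ be a finite subtree containing both, and choose $t$ with $d_t>\#F$. Embed $F$ in some $G_n$, together with more than $\#V(G_t)$ vertices of each path. By \eqref{eq:junction}, one of $F_1,F_2$ contains no $t$-junction, and so lies in the interior of a cell of level $t$. Its $k+1$ disjoint paths must leave this cell through its $k$ marked vertices, which is impossible.

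Finally, let the $\RR_n$ be expanding, independent and identically distributed. Fix an operator that has positive probability. By Section~\ref{sec:operators}, the distance $d_n$ never decreases, and it at least doubles during every sufficiently long run of this operator. Almost surely there are infinitely many disjoint runs of that length.
\end{proof}

\end{document}
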